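\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathds 1}
\newcommand{\p}{\boldsymbol p}
\newcommand{\g}{\boldsymbol\gamma}
\newcommand{\vr}{\varrho}
\newcommand{\cP}{\mathcal P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\title[Commutator estimates for potentials of bounded variation]{Optimal Commutator Estimates for Schr\"odinger Operators with Potentials of Bounded Variation and Coulomb Singularities}
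\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove semiclassical commutator estimates in Schatten norms for the Fermi projection of $-\hbar^2\Delta+V$ on $\R^3$, for locally bounded potentials of bounded variation. The commutator with the position always has the optimal size. The commutator with the momentum has it when $\nabla V$ satisfies a Dini condition in $L^1$, for instance when $V\in W^{s,1}$ with $s>1$, and otherwise loses at most one logarithm. Bounded variation in the classically allowed region is necessary, and a cubic well attains the logarithm. The optimal trace norm bound was previously known for $C^{1,1}$ potentials. Our estimates are local and extend to attractive Coulomb singularities. They also hold, with no logarithm, for Hartree ground states with Coulomb repulsion, which answers a question of C\'ardenas and Lafleche.
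\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the ground state of a gas of non-interacting fermions in three dimensions. It is described by the projection
\[
\g=\ind_{H\le0},\qquad H=|\p|^2+V(x),\qquad \p=-i\hbar\nabla,
\]
on $L^2(\R^3)$, which we study for small $h=2\pi\hbar$. We ask how rough $V$ may be if the estimates
\begin{equation}\label{eq:goal}
h^3\Tr|[x_j,\g]|^q\le C\hbar,\qquad h^3\Tr|[\p_j,\g]|^q\le C\hbar\qquad(j=1,2,3)
\end{equation}
are to hold for $1\le q<\infty$ with $C$ independent of $\hbar$. The threshold turns out to be one derivative in $L^1$.

\subsection{Commutator estimates and regularity}

Benedikter, Porta and Schlein \cite{BPS} introduced \eqref{eq:goal} with $q=1$ as the condition on the initial state in their derivation of the Hartree--Fock equation. It is the quantum counterpart of the statement that $\{|\xi|^2+V\le0\}$ has finite perimeter. It also controls the density $\vr_{\g}(x)=h^3\g(x,x)$, since by duality
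\begin{equation}\label{eq:density}
\|\partial_j\vr_{\g}\|_{L^1}\le\hbar^{-1}h^3\Tr|[\p_j,\g]|.
\end{equation}
The order $\hbar$ in \eqref{eq:goal} is attained by the harmonic oscillator \cite{Ben,Laf}.

For smooth potentials, the case $q=1$ is due to Fournais and Mikkelsen \cite{FM}, and related bounds with $q=2$ appear in \cite{DL}. The work closest to ours is that of C\'ardenas and Lafleche \cite[Theorem~1.1]{CL}. They consider confining $V\in C^{1,1/2}_{\rm loc}(\R^3)$ with $\nabla V$ of at most exponential growth. They prove \eqref{eq:goal}, except that the momentum bound carries a factor $|\ln\hbar|^{2-q}$ when $q<2$. They remove this factor when $e^{-\beta|x|}\nabla^2V$ is bounded for some $\beta$. Later papers treat magnetic fields \cite{BBMN}, low temperatures \cite{CLLS}, and commutators with indicator functions \cite{MZ}. Localized versions of \eqref{eq:goal} are used for extended gases in \cite{FPS}. To our knowledge, the regularity required in \cite{CL} has not been lowered since.

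\subsection{Eigenvalue clusters}

The proofs in \cite{FM,CL} rest on bounds of the type
\begin{equation}\label{eq:cluster}
h^3\Tr\ind_{|H|\le\lambda}\le C(\lambda+\hbar),
\end{equation}
which they obtain from a Weyl law with sharp remainder. The H\"older exponent $1/2$ in \cite{CL} is inherited from the Weyl law of Mikkelsen \cite{Mik}. That result, like the one of Bronstein and Ivrii \cite{BI}, requires a continuous first derivative. We prove \eqref{eq:cluster} for potentials of bounded variation, without going through any asymptotic formula.

\subsection{Interacting particles}

Given an external potential $U$ and a pair potential $K(x)=\kappa|x|^{-a}$ with $\kappa\ge0$, the Hartree energy of an operator $0\le\g\le1$ is
\[
h^3\Tr\big((|\p|^2+U)\g\big)+\frac12\int\vr_{\g}\,(K*\vr_{\g}).
\]
Its minimizers satisfy the first order condition (see \cite{Ngu} and \cite[Section~6]{CL})
\begin{equation}\label{eq:Hartree}
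\ind_{H<0}\le\g\le\ind_{H\le0},\qquad H=|\p|^2+U+K*\vr_{\g}.
\end{equation}
For traps of class $C^{1,1}$, \cite[Theorem~1.5]{CL} gives \eqref{eq:goal} when $a<1$. In the Coulomb case $a=1$ it loses a factor $|\ln\hbar|^{1/2}$ in trace norm, and it is left open there whether the loss is real. The same factor appears in \cite{Car}. Neither paper covers the attraction of point nuclei.

\subsection{Main results}

Throughout, $\hbar\in(0,1]$, $V\in L^1_{\rm loc}(\R^3)$ is real with $V_-\in L^{3/2}+L^\infty$, and $H$ is defined by its quadratic form. We call \emph{Fermi state} of $H$ any operator with $\ind_{H<0}\le\g\le\ind_{H\le0}$.

For a bounded open set $\Omega$ and $V\in BV(\Omega)$, the modulus of continuity of the gradient is
\[
\omega(t)=\sup_{|y|\le t}\int_{\Omega\cap(\Omega-y)}|\nabla V(\cdot+y)-\nabla V|,
\]
where the integral is a total variation. Three quantities, which depend on $V$ and $\Omega$, enter our bounds:
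\[
\sB=1+\int_\Omega|\nabla V|,\qquad
\sD_\hbar=\sB+\int_\hbar^1\omega(t)\frac{\mathrm dt}{t},\qquad
\sL=1+\int_\Omega|\nabla V|\ln(e+|\nabla V|).
\]
We set $\sL=\infty$ if $\nabla V$ is not a function. Since $\omega\le2\sB$, we always have $\sD_\hbar\le\sB\,(1+2|\ln\hbar|)$. Also $\sD_\hbar\le\sD_0$, and $\sD_0<\infty$ is a Dini condition on $\nabla V$ in $L^1$.

\subsubsection{The linear case}

\begin{thm}\label{thm:main}
Let $R,M,c_0>0$ and $\Omega=B_{R+1}$. Assume that
\begin{equation}\tag{H1}\label{H1}
V\ge c_0\ \text{ outside }B_R,\qquad |V|\le M\ \text{ on }\Omega,\qquad V\in BV(\Omega).
\end{equation}
For each $q\in[1,\infty)$ there is $C=C(R,M,c_0,q)$ such that every Fermi state satisfies
\begin{align}
h^3\Tr|[x_j,\g]|^q&\le C\,\sB\,\hbar,\label{eq:x}\\
h^3\Tr|[\p_j,\g]|^q&\le C\,\sD_\hbar\,\hbar,\label{eq:p}\\
h^3\Tr|[\p_j,\g]|^q&\le C\,\sL\,\hbar\qquad\text{if }q>1.\label{eq:pq}
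\end{align}
\end{thm}

\begin{remark}
If $V\in W^{s,1}(\Omega)$ for some $s>1$, then $\sD_0<\infty$ and \eqref{eq:goal} holds for all $q$. This covers $C^{1,\alpha}$ for every $\alpha>0$, so the logarithm in \cite[Theorem~1.1]{CL} is never needed. It also covers many potentials with unbounded gradient. For $q>1$ it suffices that $V\in W^{1,r}(\Omega)$ with $r>1$, and the position bound tolerates jumps. Outside $\Omega$ we need no regularity and no growth condition.
\end{remark}

\begin{cor}\label{cor:reg}
Assume \eqref{H1}. For $z=(y,\xi)\in\R^6$ let $\mathsf T_z$ denote conjugation by $e^{i(\xi\cdot x-y\cdot\p)/\hbar}$. Then, for $1\le q<\infty$ and $0\le\lambda\le\min(1,c_0/2)$,
\[
\|\nabla\vr_{\g}\|_{L^1}\le C\sD_\hbar,\qquad
h^3\Tr|\mathsf T_z\g-\g|^q\le C\sD_\hbar|z|,\qquad
h^3\Tr\ind_{|H|\le\lambda}\le C(\lambda+\sB\hbar).
\]
\end{cor}

These results come from a local statement, which allows continuous spectrum. For a real function $\phi$ and a fixed index $j$ we write $A_\phi=\frac12(\phi\,\p_j+\p_j\phi)$.

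\begin{thm}[Local estimates]\label{thm:local}
Let $\Omega\subset\R^3$ be bounded and open, let $V\in BV(\Omega)$ with $|V|\le M$ on $\Omega$, and let $\phi\in C_c^\infty(\Omega)$ be real. Then \eqref{eq:x}--\eqref{eq:pq} hold for every Fermi state, with $x_j$ replaced by $\phi$ and $\p_j$ by $A_\phi$. Moreover,
\begin{equation}\label{eq:loccluster}
h^3\Tr\big(\phi\,\ind_{|H|\le\lambda}\,\phi\big)\le C(\lambda+\sB\hbar)\qquad\text{for }0\le\lambda\le1.
\end{equation}
The constants depend only on $\Omega$, $M$, $\phi$ and $q$.
\end{thm}

The next theorem shows that one cannot go below one derivative, and that \eqref{eq:p} is attained at the endpoint.

\begin{thm}[Optimality]\label{thm:sharp}
\emph{(i)} Let $V$ be independent of $\hbar$, bounded below, and at least $c_0>0$ outside a ball. If $\g=\ind_{H<0}$ satisfies the momentum bounds in \eqref{eq:goal} with $q=1$ along a sequence $\hbar\to0$, then $V_-^{3/2}\in BV(\R^3)$.

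\emph{(ii)} Let $V=-1+2\sum_{j=1}^3\ind_{|x_j|>1}$ and $\g=\ind_{H\le0}$. For every $q\in[1,\infty)$ there are $c,C>0$ such that, for small $\hbar$,
\[
c\,\hbar\,|\ln\hbar|\le h^3\Tr|[\p_1,\g]|^q\le C\,\hbar\,|\ln\hbar|.
\]
\end{thm}

\begin{remark}
By (i), no H\"older or Sobolev condition of order less than one implies \eqref{eq:goal} with $q=1$. We do not claim that the Dini condition is necessary. In particular, for a general $C^1$ potential and $q=1$ we do not determine the exact size of the momentum commutator.
\end{remark}

\subsubsection{Nuclei and interactions}

Let again $\Omega=B_{R+1}$. Let $X_1,\dots,X_m\in B_R$ be distinct, $Z_1,\dots,Z_m\in\R$ and $\sigma\in(0,1)$. We consider potentials such that, for all $y\in\R^3$,
\begin{equation}\tag{H2}\label{H2}
\begin{gathered}
V=V_0-\sum_{k=1}^m\frac{Z_k}{|x-X_k|},\qquad V\ge c_0\ \text{ outside }B_R,\\
\|V_0\|_{L^\infty(\Omega)}+\|\nabla V_0\|_{L^{3/2}(\Omega)}\le M,\qquad
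\|\nabla V_0(\cdot+y)-\nabla V_0\|_{L^{3/2}(\Omega\cap(\Omega-y))}\le M|y|^\sigma.
\end{gathered}
\end{equation}
For example, $V_0$ may be a positive constant and $R$ large. This describes a molecule with a negative Fermi energy.

\begin{thm}[Coulomb singularities]\label{thm:coulomb}
Under \eqref{H2}, every Fermi state satisfies the position bound in \eqref{eq:goal} for $1\le q<\infty$, and the momentum bound for $1\le q<2$. The constants depend only on $q$ and the parameters in \eqref{H2}.
\end{thm}

\begin{thm}[Hartree theory]\label{thm:hartree}
Let $\g$ be a trace class solution of \eqref{eq:Hartree}, for instance a minimizer.

\emph{(i)} If $0\le a<3$ and $U$ satisfies \eqref{H1} with $\sD_0<\infty$, then \eqref{eq:goal} holds for $1\le q<\infty$.

\emph{(ii)} If $0\le a\le1$ and $U$ satisfies \eqref{H2}, then the conclusion of Theorem~\ref{thm:coulomb} holds.

The constants depend only on $U$, $\kappa$, $a$ and $q$.
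\end{thm}

\begin{remark}
The logarithms in the convergence rates of \cite[Theorems~1.4 and~1.6]{CL} enter only through $\|\nabla\vr_{\g}\|_{L^1}$ and the trace norms in \eqref{eq:goal}. They therefore disappear as well.
\end{remark}

\subsection{Strategy of proof}

We cut the off-diagonal part of an observable into dyadic energy blocks and commute each block twice with $H$. The use of repeated commutators with $H$ together with a bound like \eqref{eq:cluster} comes from \cite{FM,CL}. The local setting follows Sobolev \cite{Sob}, and the rescaling around nuclei follows Ivrii and Sigal \cite{IS}.

To work with $\nabla V$ in $L^1$ we need a pointwise bound on the density of a spectral window. We start from the inequality
\[
4\pi\hbar^2\|v\|_{L^\infty}^2\le\int|\nabla V||v|^2+2\|\nabla v\|\,\|Hv\|,
\]
which is produced by the multiplier of Morawetz \cite{Mor}. For $s$-states it reduces to a classical formula for $|v(0)|^2$, see \cite{QR}. Related flux estimates are used for the Helmholtz equation in \cite{PV}, and for spectral clusters of Lipschitz metrics in \cite{Smi}.

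When $\nabla V$ is unbounded, the right-hand side is not controlled by $\|v\|^2$. Our main observation is that the states on which it is too large form a subspace of dimension $O(\hbar^{-2})$. This follows from an argument of Grothendieck \cite{Gro}. A perturbation of that rank is just what \eqref{eq:goal} can afford, and on the remaining states the pointwise bound holds as if $V$ were Lipschitz. Finally, on the block of energy $\lambda$ we smooth $V$ at the length $\hbar/\lambda$ before commuting a second time. The cost is $\omega(\hbar/\lambda)$, and the sum of these costs is the Dini integral.

\section{A priori estimates}

We write $\|\cdot\|_q$ for the Schatten norms, without any factor of $h$, and $\|\cdot\|$ for the operator norm or the $L^2$ norm. Thus \eqref{eq:goal} asks for $\|\cdot\|_q^q\le C\hbar^{-2}$.

Fix a bounded open set $\Omega$. A \emph{cutoff} is a real function in $C_c^\infty(\Omega)$. We denote by $\cP_k$ the class of operators $\sum_{|\alpha|\le k}a_\alpha\p^\alpha$ whose coefficients are supported in a fixed compact subset of $\Omega$ and have each derivative bounded uniformly in $\hbar$. It is stable under adjoints, and $[|\p|^2,\cP_k]\subset\hbar\,\cP_{k+1}$. In the local estimates, constants depend only on $\Omega$, $M$, $q$, and the cutoffs and coefficients involved.

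We use the following fact several times. Let $\Pi$ be an orthogonal projection, $T\in\{1,\p_j\}$, and $c$ a bounded, compactly supported function. If $|Tu(x)|^2\le N\|u\|^2$ for all $u\in\ran\Pi$ and $x\in\operatorname{supp}c$, then
\begin{equation}\label{eq:eval}
\big\||c|^{1/2}T\Pi\big\|_2^2\le N\|c\|_{L^1}.
\end{equation}
Indeed, for an orthonormal basis $(u_n)$ of $\ran\Pi$, the sum $\sum_n|Tu_n(x)|^2$ is the squared norm of the functional $u\mapsto Tu(x)$.

\subsection{Local elliptic estimates}

In this subsection we only assume that
\begin{equation}\label{eq:W}
\|Vv\|\le M(\|v\|+\|\p v\|)\quad\text{for all }v\in H^1\text{ with compact support in }\Omega.
\end{equation}
For such $v$ it follows that $|\langle v,Vv\rangle|\le\frac12\|\p v\|^2+C\|v\|^2$.

\begin{lem}\label{lem:ell}
Let $D\in\cP_2$, and let $\chi$ be a cutoff equal to $1$ near the support of its coefficients. If $T$ and $HT$ are bounded operators, then for $1\le q\le\infty$
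\[
\|DT\|_q\le C\big(\|\chi T\|_q+\|\chi HT\|_q\big).
\]
\end{lem}

\begin{proof}
Let $u$ be in the domain of $H$, and let $\theta$ be a cutoff supported in the interior of $\{\chi=1\}$. The identity
\[
\|\p(\theta u)\|^2+\langle\theta u,V\theta u\rangle=\re\langle\theta u,\theta Hu\rangle+\hbar^2\|u\nabla\theta\|^2
\]
gives $\|\p(\theta u)\|\le C(\|\chi u\|+\|\chi Hu\|)$. Now write $|\p|^2(\theta u)=\theta Hu-V\theta u+[|\p|^2,\theta]u$. By \eqref{eq:W} and the previous bound, used also with a slightly larger cutoff, $\||\p|^2(\theta u)\|$ obeys the same estimate. Hence $\|Du\|\le C(\|\chi u\|+\|\chi Hu\|)$. It follows that $DT=T_1\chi T+T_2\chi HT$ with $\|T_1\|,\|T_2\|\le C$.
\end{proof}

\begin{lem}\label{lem:P}
Let $P=\ind_{H\le1}$, $D\in\cP_2$, $\lambda\ge1$, and let $\chi$ be a cutoff. Then
\[
\|DP\|\le C,\qquad\|DP\|_1\le C\hbar^{-3},
\]
and
\[
\|\chi u\|_{L^\infty}\le C\hbar^{-3/2}\|u\|\ \text{ on }\ran P,\qquad
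\|\chi u\|_{L^\infty}\le C\lambda^{3/4}\hbar^{-3/2}\|u\|\ \text{ on }\ran\ind_{|H|\le2\lambda}.
\]
\end{lem}

\begin{proof}
We first show that $\|\chi H^kP\|\le C_k$ for all $k\ge0$ and all cutoffs, whatever the bottom of the spectrum. For $u\in\ran P$ put $\Psi(t)=e^{it\sqrt{1-H}}u$. Then $\|\Psi(t)\|=\|u\|$ and $\partial_t^2\Psi=(H-1)\Psi$. For real $\eta\in C_c^\infty(\R\times\Omega)$, testing this equation against $\eta^2\Psi$ yields
\[
\iint|\partial_t(\eta\Psi)|^2+|\p(\eta\Psi)|^2+(V-1)|\eta\Psi|^2=\iint\big(|\partial_t\eta|^2+\hbar^2|\nabla\eta|^2\big)|\Psi|^2.
\]
Hence $\|\partial_t(\eta\Psi)\|_{L^2}\le C\|\Psi\|_{L^2(\operatorname{supp}\eta)}$. The time derivatives of $\Psi$ solve the same equation. By iteration, each of them is bounded by $C\|u\|$ in $L^2$ of any compact subset of $\R\times\Omega$. The Sobolev inequality in $t$ then gives $\|\chi(H-1)^ku\|=\|\chi\partial_t^{2k}\Psi(0)\|\le C_k\|u\|$, which proves the claim. Lemma~\ref{lem:ell} now gives $\|DP\|\le C$.

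Next, let $\chi'$ be a cutoff equal to $1$ near $\operatorname{supp}\chi$. We have
\[
\chi H^kP=\chi'(1+|\p|^2)^{-1}\cdot(1+|\p|^2)\chi H^kP,\qquad\|\chi'(1+|\p|^2)^{-1}\|_2\le C\hbar^{-3/2}.
\]
Lemma~\ref{lem:ell} with $q=\infty$ gives $\|\chi H^kP\|_2\le C_k\hbar^{-3/2}$ for all $k$ and $\chi$. Using it again with $q=2$ gives $\|\chi H^kP\|_1\le C_k\hbar^{-3}$, and with $q=1$ it gives $\|DP\|_1\le C\hbar^{-3}$.

The pointwise bounds follow from $\|v\|_{L^\infty}\le C\hbar^{-3/2}\|v\|^{1/4}\||\p|^2v\|^{3/4}$ with $v=\chi u$. Indeed, $\||\p|^2v\|$ is at most $C\|u\|$ in the first case and $C\lambda\|u\|$ in the second.
\end{proof}

\subsection{Agmon estimates}

\begin{lem}\label{lem:agmon}
Assume that $V\ge c_0$ outside $B_R$ and $\|V_-\|_{L^{3/2}}\le M$. Let $\phi\in C_c^\infty(B_{R+1})$ be real and equal to $1$ on $B_{R+1/2}$, and let $P_0=\ind_{H\le c_0/2}$. Then, with $C=C(R,M,c_0,\phi)$,
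\[
\Tr P_0\le C\hbar^{-3},\qquad\|(1-\phi)(1+|x|)P_0\|_1+\|(\p_j-A_\phi)P_0\|_1\le C.
\]
\end{lem}

\begin{proof}
By the Cwikel--Lieb--Rozenblum inequality \cite{FLW}, $|\p|^2+W$ has at most $C\hbar^{-3}\int W_-^{3/2}$ negative eigenvalues. Taking $W=V-3c_0/4$ gives the first bound.

Let $u$ be a normalized eigenfunction with eigenvalue $E\le c_0/2$. For any real, bounded Lipschitz function $g$,
\[
\|\p(gu)\|^2+\int(V-E)|gu|^2=\hbar^2\int|\nabla g|^2|u|^2.
\]
Take $g=\theta\min(e^\psi,n)$, where $\psi=\frac{\sqrt{c_0}}{2\hbar}(|x|-R-\frac14)_+$ and $\theta$ is smooth, zero on $B_R$ and equal to $1$ outside $B_{R+1/4}$. Then $\hbar^2|\nabla g|^2\le\frac{c_0}4g^2+C$, while $V-E\ge c_0/2$ on the support of $g$. Letting $n\to\infty$, we get
\[
\int_{|x|\ge R+1/2}e^{2\psi}\big(|u|^2+|\p u|^2\big)\le C.
\]
On this region $e^\psi\ge c\hbar^{-3}(1+|x|)$. So both $(1-\phi)(1+|x|)$ and $\p_j-A_\phi$ map $u$ to a vector of norm at most $C\hbar^3$. Summing over an eigenbasis of $\ran P_0$ concludes the proof.
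\end{proof}

\section{Commutator estimates}

In Sections~\ref{sec:eig} and~\ref{sec:blocks} we assume that $V$ is smooth in $\Omega$, with $|V|\le M$ there and $\sB<\infty$. The smoothness is used only qualitatively. It ensures that vectors with bounded spectral support are smooth in $\Omega$, which justifies the commutator computations.

\subsection{Eigenvalue estimates}\label{sec:eig}

\begin{lem}\label{lem:mor}
For every $v\in C_c^\infty(\Omega)$,
\[
4\pi\hbar^2\|v\|_{L^\infty}^2\le\int|\nabla V||v|^2+2\|\nabla v\|\,\|Hv\|.
\]
\end{lem}

\begin{proof}
Fix $y$ and put $w(r,\vartheta)=r\,v(y+r\vartheta)$ for $r\ge0$ and $\vartheta\in\mathbb S^2$. Then
\[
r\,Hv=-\hbar^2\partial_r^2w-\hbar^2r^{-2}\Delta_\vartheta w+Vw.
\]
At $r=0$ we have $w=0$ and $\partial_rw=v(y)$, and $\nabla_\vartheta w=O(r^2)$. Multiply by $2\partial_r\overline w$, take the real part, and integrate by parts with respect to $\mathrm dr\dd\vartheta$. This gives
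\[
2\re\iint\partial_r\overline w\;r\,Hv=4\pi\hbar^2|v(y)|^2+2\hbar^2\iint\frac{|\nabla_\vartheta w|^2}{r^3}-\iint\partial_rV\,|w|^2.
\]
Since $|\partial_rw|^2=r^2|\partial_rv|^2+\partial_r(r|v|^2)$, we have $\iint|\partial_rw|^2\le\|\nabla v\|^2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is Grothendieck's argument \cite{Gro}.

\begin{lem}\label{lem:gro}
Let $W\ge0$ be integrable. Let $\mathcal E$ be a vector space of bounded continuous functions such that $\|v\|_{L^\infty}^2\le\int W|v|^2$ for all $v\in\mathcal E$. Then $\dim\mathcal E\le\int W$.
\end{lem}

\begin{proof}
The form $\int W\overline vv'$ is a scalar product on $\mathcal E$. If $v_1,\dots,v_n$ are orthonormal for it, the hypothesis applied to $\sum_i\overline{v_i(x)}\,v_i$ gives $\sum_i|v_i(x)|^2\le1$ for every $x$. Integrating against $W$ gives $n\le\int W$.
\end{proof}

Fix a compact set $Q\subset\Omega$ and a compact neighborhood $Q'\subset\Omega$ of $Q$. Let $\varphi$ be a smooth probability density supported in a ball around $0$ of radius less than $1$ and less than $\operatorname{dist}(Q',\partial\Omega)$. For $0<\ell\le1$ put $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ and $V_\ell=V*\varphi_\ell$ on $Q'$. With $\Lambda=1+M\|\nabla\varphi\|_{L^1}$, we have
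\begin{equation}\label{eq:moll}
\|\nabla V_\ell\|_{L^\infty(Q')}\le\frac\Lambda\ell,\qquad
\|\nabla V-\nabla V_\ell\|_{L^1(Q')}\le\omega(\ell),\qquad
\|\nabla^2V_\ell\|_{L^1(Q')}\le C\,\frac{\omega(\ell)}\ell,
\end{equation}
where the last bound uses $\int\nabla\varphi=0$. Define
\[
\tau(L)=\int_{Q'}(|\nabla V|-L)_+ .
\]
Then $\tau\le\sB$, and the first two bounds in \eqref{eq:moll} give $\tau(\Lambda/\ell)\le\omega(\ell)$.

\begin{prop}[Splitting of a spectral window]\label{prop:split}
Let $\hbar\le\lambda\le1$, $\ell=\hbar/\lambda$ and $\Pi=\ind_{|H|\le2\lambda}$. There are orthogonal projections $G$ and $F$ with $\Pi=G+F$ such that
\begin{gather}
\nu:=\rank F\le C\hbar^{-2}\,\tau(\Lambda/\ell),\label{eq:rank}\\
\sup_Q\big(|u|^2+|\p u|^2\big)\le C\lambda\hbar^{-3}\|u\|^2\qquad\text{for all }u\in\ran G.\label{eq:good}
\end{gather}
\end{prop}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff supported in $Q'$ and equal to $1$ on the $\delta$-neighborhood of $Q$, for some $\delta\in(0,1]$. For $u\in\ran\Pi$, Lemma~\ref{lem:ell} gives $\|\nabla(\chi u)\|\le C\hbar^{-1}\|u\|$ and
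\[
\|H\chi u\|\le\|\chi Hu\|+\|[|\p|^2,\chi]u\|\le C(\lambda+\hbar)\|u\|\le C\lambda\|u\|.
\]
Put $W=(|\nabla V|-\Lambda/\ell)_+\ind_{Q'}$. By Lemma~\ref{lem:mor},
\begin{equation}\label{eq:key}
\hbar^2\|\chi u\|_{L^\infty}^2\le C\int W|\chi u|^2+C\ell^{-1}\|u\|^2\qquad\text{for }u\in\ran\Pi.
\end{equation}
Let $F$ be the spectral projection of the bounded nonnegative operator $\Pi\chi^2W\Pi$ on the interval $(\ell^{-1},\infty)$, and let $G=\Pi-F$.

On $\ran F$ we have $\ell^{-1}\|u\|^2\le\int W|\chi u|^2$. So the map $u\mapsto\chi u$ is injective there, and \eqref{eq:key} gives $\|\chi u\|_{L^\infty}^2\le C\hbar^{-2}\int W|\chi u|^2$. Lemma~\ref{lem:gro} yields \eqref{eq:rank}.

On $\ran G$ the opposite inequality holds, and \eqref{eq:key} gives $\|\chi u\|_{L^\infty}^2\le C\lambda\hbar^{-3}\|u\|^2$. For the gradient we use the interior estimate for the Poisson equation \cite[Theorem~3.9]{GT},
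\[
|\nabla u(x)|\le Cr^{-1}\sup_{B(x,r)}|u|+Cr\sup_{B(x,r)}|\Delta u|,
\]
with $x\in Q$ and $r=\delta\hbar$. Since $\hbar^2|\Delta u|\le M|u|+|Hu|$, we get $|\p u(x)|\le C\|\chi u\|_{L^\infty}+C\|\chi Hu\|_{L^\infty}$. Finally $Hu\in\ran\ind_{|H|\le2}$, so Lemma~\ref{lem:P} bounds $\|\chi Hu\|_{L^\infty}$ by $C\hbar^{-3/2}\lambda\|u\|$. As $\lambda\le\lambda^{1/2}$, this proves \eqref{eq:good}.
\end{proof}

\begin{cor}\label{cor:split}
With the same notation, for any cutoff $\chi$ and any $D\in\cP_3$,
\begin{equation}\label{eq:window}
\|\chi\Pi\|_2^2\le C(\lambda+\sB\hbar)\hbar^{-3},\qquad\|\Pi D\Pi\|_1\le C\sB\lambda\hbar^{-3}.
\end{equation}
If $S$ is one of the operators $c$, $c\,\p_j$, $\p_jc$, with $c$ bounded and supported in $Q$, then
\begin{equation}\label{eq:rough}
\|GSG\|_1\le C\lambda\hbar^{-3}\|c\|_{L^1}.
\end{equation}
For any sum $S$ of such operators, $\Pi S\Pi-GSG$ has rank at most $2\nu$.
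\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:split} with $\operatorname{supp}\chi$ in place of $Q$. By \eqref{eq:eval}, $\|\chi\Pi\|_2^2\le\|\chi G\|_2^2+C\nu\le C(\lambda\hbar^{-3}+\sB\hbar^{-2})$. Lemma~\ref{lem:ell} then gives $\|D'\Pi\|_2^2\le C\sB\lambda\hbar^{-3}$ for all $D'\in\cP_2$. Every element of $\cP_3$ is a finite sum of products of two elements of $\cP_2$, so \eqref{eq:window} follows.

For \eqref{eq:rough}, write $\|Gc\,\p_jG\|_1\le\||c|^{1/2}G\|_2\,\||c|^{1/2}\p_jG\|_2$ and use \eqref{eq:eval} and \eqref{eq:good}. The case $S=c$ is the same, and $S=\p_jc$ follows by taking adjoints. Finally, $\Pi S\Pi-GSG=FS\Pi+GSF$.
\end{proof}

\subsection{Bounds on dyadic blocks}\label{sec:blocks}

Let $\lambda\ge2\hbar$, and let $(P_+,P_-)$ be one of the two pairs
\begin{equation}\label{eq:blocks}
\big(\ind_{\lambda<H\le2\lambda},\ \ind_{-2\lambda\le H\le\hbar}\big),\qquad
\big(\ind_{-\hbar\le H\le\lambda},\ \ind_{-2\lambda\le H<-\lambda}\big).
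\end{equation}
In each pair, the two energy intervals lie in $[-2\lambda,2\lambda]$ at distance at least $\lambda/2$. For a bounded operator $X=P_+XP_-$ put $\ad X=HX-XH$. The classical formula $X=\int_0^\infty e^{-tH}(\ad X)e^{tH}\dd t$ (see \cite{BR}) and the triangle inequality give
\begin{equation}\label{eq:syl}
\tfrac\lambda2\|X\|_q\le\|\ad X\|_q\le4\lambda\|X\|_q\qquad(1\le q\le\infty).
\end{equation}
We also need the following fact:
\begin{equation}\label{eq:finiterank}
\rank(X-T)\le n\quad\Longrightarrow\quad\|X\|_1\le\|T\|_1+n\|X\|.
\end{equation}
It holds because the singular values satisfy $s_{n+k}(X)\le s_k(T)$.

\begin{prop}\label{prop:blocks}
Let $A\in\cP_1$, $Y=P_+AP_-$ and $\ell=\hbar/\lambda$. Choose $Q$ containing the support of the coefficients of $A$.
\begin{enumerate}
\item[(a)] If $\lambda>1$, then $\|Y\|_1\le C\sB\hbar^{-2}\lambda^{-1/4}$.
\item[(b)] If $\lambda\le1$, then $\|Y\|_1\le C\hbar^{-2}(\sB\ell+\omega(\ell))$.
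\item[(c)] If $\lambda\le1$ and $A$ is a cutoff, then $\|Y\|_1\le C\sB\hbar^{-2}\ell$.
\item[(d)] If $\lambda\le1$ and $1<q\le2$, then $\|Y\|_q^q\le C\hbar^{-2}\big(\sB\ell^{(q-1)/2}+\tau(\ell^{-1/2})\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $P_-\le P$, Lemma~\ref{lem:P} gives $\|Y\|\le C$. Write $A=b\cdot\p+b_0$. Then
\begin{equation}\label{eq:first}
\ad Y=P_+[H,A]P_-=\hbar\,P_+\big(D_2+i\,b\cdot\nabla V\big)P_-,\qquad D_2=\hbar^{-1}[|\p|^2,A]\in\cP_2.
\end{equation}

(a) By Lemma~\ref{lem:P}, $\|D_2P_-\|_1\le C\hbar^{-3}$. With $c=b\cdot\nabla V$, the pointwise bounds of that lemma and \eqref{eq:eval} give
\[
\|P_+cP_-\|_1\le\||c|^{1/2}P_+\|_2\,\||c|^{1/2}P_-\|_2\le C\sB\lambda^{3/4}\hbar^{-3}.
\]
We conclude by \eqref{eq:first} and \eqref{eq:syl}.

(b) Split $i\,b\cdot\nabla V=f+S_0$ with $f=i\,b\cdot\nabla V_\ell$. By \eqref{eq:moll},
\[
\|S_0\|_{L^1}\le C\omega(\ell),\qquad\|\nabla f\|_{L^1}\le C\big(\sB+\omega(\ell)/\ell\big).
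\]
We compute the commutator of $H$ with $D_2+f$. Write $D_2=\sum\p_jb_{jk}\p_k+\sum b_j'\p_j+b_0'$. Then $[|\p|^2,D_2]=\hbar D_3$ with $D_3\in\cP_3$, and
\begin{align*}
[V,D_2]&=i\hbar\sum_{j,k}\big(\partial_jV\,b_{jk}\,\p_k+\p_j\,b_{jk}\,\partial_kV\big)+i\hbar\sum_jb_j'\,\partial_jV,\\
[H,f]&=-i\hbar\,(\p\cdot\nabla f+\nabla f\cdot\p).
\end{align*}
Thus $[H,D_2+f]=\hbar(D_3+S_1)$. Here $S_1$ is a sum of a fixed number of terms $c$, $c\,\p_j$, $\p_jc$, with $c$ supported in $Q$ and $\|c\|_{L^1}\le C(\sB+\omega(\ell)/\ell)$. We obtain
\[
\ad^2Y=\hbar^2P_+(D_3+S_1)P_-+\hbar\ad(P_+S_0P_-).
\]
Take $G$ and $\nu$ from Proposition~\ref{prop:split}, so that $\nu\le C\hbar^{-2}\omega(\ell)$, and set
\[
T=\hbar^2P_+(D_3+GS_1G)P_-+\hbar\ad(P_+GS_0GP_-).
\]
We have $P_\pm\le\Pi$, and $\ad$ at most doubles the rank. Hence $\rank(\ad^2Y-T)\le6\nu$. By Corollary~\ref{cor:split} and \eqref{eq:syl},
\[
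\|T\|_1\le C\lambda\hbar^{-3}\Big(\hbar^2\big(\sB+\omega(\ell)/\ell\big)+\hbar\lambda\,\omega(\ell)\Big)\le C\lambda^2\hbar^{-2}\big(\sB\ell+\omega(\ell)\big).
\]
Moreover $\|\ad^2Y\|\le16\lambda^2\|Y\|\le C\lambda^2$. By \eqref{eq:syl} and \eqref{eq:finiterank},
\[
\|Y\|_1\le4\lambda^{-2}\|\ad^2Y\|_1\le4\lambda^{-2}\|T\|_1+C\nu,
\]
which proves (b).

(c) In this case $[H,A]=\hbar D_1$ with $D_1\in\cP_1$. By \eqref{eq:syl}, $\|Y\|_1\le2\ell\|P_+D_1P_-\|_1$. Apply (b) to $D_1$ and use $\omega\le2\sB$.

(d) Let $L=\ell^{-1/2}$. Since $1\le L\le\Lambda/\ell$, we have $\nu\le C\hbar^{-2}\tau(L)$. Write $\nabla V=f_1+f_2$ with $|f_1|=\min(|\nabla V|,L)$ and $|f_2|=(|\nabla V|-L)_+$. Put
\[
Y_1=\hbar P_+\big(D_2+iG(b\cdot f_1)G\big)P_-,\qquad Y_2=\ad Y-Y_1.
\]
Lemma~\ref{lem:P} and Corollary~\ref{cor:split} give
\[
\|Y_1\|\le C\hbar L=C\lambda\ell^{1/2},\qquad\|Y_1\|_1\le C\sB\lambda\hbar^{-2}.
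\]
In particular $\|Y_2\|\le C\lambda$. The operator $Y_2$ differs from $i\hbar P_+G(b\cdot f_2)GP_-$ by an operator of rank at most $2\nu$. So \eqref{eq:rough} and \eqref{eq:finiterank} give $\|Y_2\|_1\le C\lambda\hbar^{-2}\tau(L)$. We conclude from $\|Y_i\|_q^q\le\|Y_i\|^{q-1}\|Y_i\|_1$ and \eqref{eq:syl}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $A$ be $\phi$ or $A_\phi$. For a Fermi state we have $\g=\ind_{H\le0}\g$ and $1-\g=(1-\g)\ind_{H\ge0}$. Since $[A,\g]=(1-\g)A\g-\g A(1-\g)$ and $A$ is symmetric,
\begin{equation}\label{eq:offdiag}
\|[A,\g]\|_q\le2\,\|\ind_{H\ge0}\,A\,\ind_{H\le0}\|_q.
\end{equation}

\emph{Step 1: $V$ is smooth in $\Omega$.} We bound the larger block $\mathcal Y=\ind_{H\ge-\hbar}\,A\,\ind_{H\le\hbar}$. By Lemma~\ref{lem:P}, $\|\mathcal Y\|\le C$. This operator is the strongly convergent sum of the central block
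\[
Y_0=\ind_{-\hbar\le H\le2\hbar}\,A\,\ind_{-2\hbar\le H\le\hbar}
\]
and of the blocks $P_+AP_-$ given by \eqref{eq:blocks} with $\lambda=2^n\hbar$, $n\ge1$. For these, $\ell=2^{-n}$.

By \eqref{eq:window} with $\lambda=\hbar$, we have $\|Y_0\|_1\le C\sB\hbar^{-2}$. By Proposition~\ref{prop:blocks}(a), the trace norms of the blocks with $\lambda>1$ add up to at most $C\sB\hbar^{-2}$. For the other blocks we use (c) if $A=\phi$, and (b) if $A=A_\phi$. Since $\omega$ is nondecreasing,
\[
\sum_{n\ge1,\ 2^{-n}\ge\hbar}\omega(2^{-n})\le\frac1{\ln2}\int_\hbar^1\omega(t)\frac{\mathrm dt}t.
\]
Thus $\|\mathcal Y\|_1\le C\sB\hbar^{-2}$ for $A=\phi$, and $\|\mathcal Y\|_1\le C\sD_\hbar\hbar^{-2}$ for $A=A_\phi$. As $\|\mathcal Y\|\le C$, the same bounds hold for $\|\mathcal Y\|_q^q$.

Now let $1<q\le2$. The blocks $Y_n$ of the first type in \eqref{eq:blocks} have orthogonal ranges, so $|\sum Y_n|^2=\sum|Y_n|^2$. We use the inequality $\Tr(S+T)^{q/2}\le\Tr S^{q/2}+\Tr T^{q/2}$ for $S,T\ge0$ \cite{McC}. It gives $\|\sum Y_n\|_q^q\le\sum\|Y_n\|_q^q$. The same holds for the second type, by taking adjoints. For $Y_0$ and for $\lambda>1$ we bound $\|\cdot\|_q^q$ by $C\|\cdot\|_1$. For $\lambda\le1$ we use (d) together with
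\[
\sum_{n\ge1}\tau(2^{n/2})\le\int_\Omega|\nabla V|\;\#\{n\ge1:2^{n/2}<|\nabla V|\}\le C\sL.
\]
Since $\sB\le\sL$, we get $\|\mathcal Y\|_q^q\le C\sL\hbar^{-2}$. The case $q>2$ follows from $q=2$ and $\|\mathcal Y\|\le C$.

\emph{Step 2: general $V$.} Choose an open set $\Omega'$ with $\operatorname{supp}\phi\subset\Omega'\Subset\Omega$, and a cutoff $\theta$ equal to $1$ on $\Omega'$. For large $n$ let
\[
V_n=V+\theta\,(V*\varphi_{1/n}-V),\qquad H_n=|\p|^2+V_n.
\]
On $\Omega'$ the function $V_n$ is smooth and $|V_n|\le M$. By Jensen's inequality, the quantities $\sB$, $\omega$ and $\sL$ of $(V_n,\Omega')$ do not exceed those of $(V,\Omega)$. Moreover $V_n-V\to0$ in $L^{3/2}(\R^3)$. By the Sobolev inequality, $H_n\to H$ in the norm resolvent sense at fixed $\hbar$.

Let $g:\R\to[0,1]$ be continuous, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-\hbar]$. The operators $g(H_n)A\,g(-H_n)$ obey the bounds of Step~1. They converge weakly to $g(H)A\,g(-H)$, because $g(\pm H_n)\to g(\pm H)$ strongly and $A\,g(-H_n)$ is uniformly bounded by Lemma~\ref{lem:P}. Schatten norms are lower semicontinuous under weak convergence. Hence the same bounds hold for $g(H)A\,g(-H)$, and so for the right-hand side of \eqref{eq:offdiag}.

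For \eqref{eq:loccluster} we may assume $\lambda\ge\hbar$. We argue in the same way from the first bound in \eqref{eq:window}, using a continuous function between $\ind_{[-\lambda,\lambda]}$ and $\ind_{[-2\lambda,2\lambda]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:reg}]
Take $\phi$ as in Lemma~\ref{lem:agmon}, and write
\[
x_j=\phi x_j+(1-\phi)x_j,\qquad\p_j=A_\phi+(\p_j-A_\phi).
\]
Theorem~\ref{thm:local} applies to the first term of each sum. Since $\g=P_0\g$, Lemma~\ref{lem:agmon} shows that the commutators of $\g$ with the second terms have trace norm at most $C$. This proves the theorem.

The first bound of the corollary is then \eqref{eq:density}. Differentiating $t\mapsto\mathsf T_{tz}\g$ gives $\|\mathsf T_z\g-\g\|_1\le\hbar^{-1}\|[\xi\cdot x-y\cdot\p,\g]\|_1$. Together with $\|\mathsf T_z\g-\g\|\le1$, this gives the second bound. The third follows from \eqref{eq:loccluster} and $\|(1-\phi)P_0\|_2\le C$.
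\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) We use the local Weyl law of Frank \cite[Section~4.1]{Fra}. It states that if $V\in L^1_{\rm loc}(\R^3)$ and $V_-\in L^{5/2}$, then the density of $\ind_{H<0}$ converges to $\frac{4\pi}3V_-^{3/2}$ weakly in $L^{5/3}$. By \eqref{eq:density} and the assumption, $|\int\vr_{\g}\,\partial_j\psi|\le C\|\psi\|_{L^\infty}$ for all $\psi\in C_c^\infty$, along the given sequence. Passing to the limit shows that $V_-^{3/2}\in BV$.

(ii) The potential satisfies \eqref{H1}, so the upper bound follows from \eqref{eq:p}. For the lower bound, note that $H+1$ is the sum of three copies of $-\hbar^2\partial_t^2+v$, with $v=2\cdot\ind_{|t|>1}$. The eigenvalues of this square well are the numbers $k_n^2$, $n\ge1$, where $k_n\in(0,\sqrt2)$ solves
\[
k_n/\hbar+\arcsin(k_n/\sqrt2)=n\pi/2.
\]
In particular, $(n-1)\pi\hbar/2\le k_n\le n\pi\hbar/2$ and $0<k_{n+1}-k_n\le\pi\hbar/2$.

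On $[-1,1]$, the normalized eigenfunction $u_n$ equals $c_n\cos(k_nt/\hbar)$ for odd $n$ and $c_n\sin(k_nt/\hbar)$ for even $n$. Outside, it decays exponentially at the rate $\sqrt{2-k_n^2}/\hbar$. The equation for $k_n$ gives $u_n(1)^2=c_n^2k_n^2/2$. For $k_n\le1$, the normalization gives $1\le2c_n^2+\hbar u_n(1)^2\le3c_n^2$. Hence $u_n(1)^2\ge1/96$ whenever $k_n\in[\frac14,1]$.

Multiply the equation of $u_n$ by $u_m'$ and that of $u_m$ by $u_n'$, add, and integrate. For $m-n$ odd, this gives
\[
(k_m^2-k_n^2)\int u_mu_n'=\int v\,(u_mu_n)'=-4\,u_m(1)u_n(1).
\]
If moreover $m>n$ and $k_n,k_m\in[\frac14,1]$, then $k_m^2-k_n^2\le\pi\hbar(m-n)$, and so
\begin{equation}\label{eq:matrix}
|\langle u_m,\hbar u_n'\rangle|\ge\frac1{24\pi(m-n)}.
\end{equation}

For small $\hbar$, there are at least $c\hbar^{-2}$ pairs $(n_2,n_3)$ with $k_{n_2},k_{n_3}\in[\frac12,\frac35]$. Fix such a pair. Then $E=1-k_{n_2}^2-k_{n_3}^2$ lies in $[\frac14,\frac12]$. Let $n_0$ be the last index with $k_{n_0}^2\le E$, and let $N=\lfloor1/(10\hbar)\rfloor$. For $n_0-N<n\le n_0<m\le n_0+N$ we have $k_n,k_m\in[\frac14,1]$. Moreover $u_n\otimes u_{n_2}\otimes u_{n_3}$ lies in $\ran\g$, while $u_m\otimes u_{n_2}\otimes u_{n_3}$ lies in $\ker\g$. Each value $s=m-n\le N$ occurs $s$ times. Summing the squares of the corresponding matrix elements of $X=[\p_1,\g]$ and using \eqref{eq:matrix}, we get
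\[
\|X\|_2^2\ge c\hbar^{-2}\sum_{s\le N,\ s\text{ odd}}\frac1s\ge c\hbar^{-2}|\ln\hbar|.
\]
For $q<2$, use $\|X\|_2^2\le\|X\|^{2-q}\|X\|_q^q$. Here $\|X\|\le2\|\p_1\g\|\le2$, because $|\p|^2\le H+1$. For $q>2$, use H\"older's inequality $\|X\|_2^{2(q-1)}\le\|X\|_1^{q-2}\|X\|_q^q$ and the upper bound on $\|X\|_1$.
\end{proof}

\section{Coulomb singularities}

\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
Take $\phi$ as in Lemma~\ref{lem:agmon}. By that lemma, it suffices to estimate the commutators of $\g$ with $\phi x_j$ and $A_\phi$. Choose $r_0\in(0,1]$ such that the balls $B(X_k,4r_0)$ are disjoint and contained in $B_R$. If $\hbar^2>r_0$, then \eqref{eq:W} holds on $\Omega$ by Hardy's inequality, and Lemma~\ref{lem:P} bounds both commutators by a constant in trace norm. We therefore assume $\hbar^2\le r_0$.

Let $\zeta\in C_c^\infty(B_2)$ be real and equal to $1$ on $B_1$, and let $\beta=\zeta-\zeta(2\,\cdot)$. Put $r_n=2^{-n}r_0$, and define $N$ by $\hbar^2\le r_N<2\hbar^2$. Then
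\begin{equation}\label{eq:partition}
\phi=\phi_0+\sum_{k=1}^m\bigg(\sum_{n=0}^{N-1}\beta\Big(\frac{x-X_k}{r_n}\Big)+\zeta\Big(\frac{x-X_k}{r_N}\Big)\bigg),
\end{equation}
where $\phi_0$ is a fixed cutoff that vanishes on each $B(X_k,r_0)$. On $\Omega\setminus\bigcup_k\overline{B(X_k,r_0/2)}$, the potential is bounded and $\sD_0\le C$. So Theorem~\ref{thm:local} handles the contribution of $\phi_0$.

Fix $k$ and $r=r_n$. The unitary map $u\mapsto r^{3/2}u(X_k+r\,\cdot)$ transforms $\p$ into $r^{-1/2}(-i\hbar_r\nabla)$, and $H$ into $r^{-1}(-\hbar_r^2\Delta+V^{(r)})$, where
\[
\hbar_r=\hbar/\sqrt r\le1,\qquad V^{(r)}(x)=r\,V(X_k+rx).
\]
It maps Fermi states to Fermi states. On $B_4$, the potential $V^{(r)}$ is the sum of $-Z_k/|x|$, of a function bounded in $C^2$ uniformly in $r$, and of $V_0^{(r)}=rV_0(X_k+r\,\cdot)$. The $L^{3/2}$ norm of the gradient is invariant under this scaling. Hence \eqref{H2} gives
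\[
\|\nabla V_0^{(r)}\|_{L^{3/2}(B_4)}\le M,\qquad
\|\nabla V_0^{(r)}(\cdot+y)-\nabla V_0^{(r)}\|_{L^{3/2}(B_4\cap(B_4-y))}\le M|y|^\sigma.
\]
So on the shell $\{\frac14<|x|<4\}$, the potential $V^{(r)}$ is bounded and satisfies $\sD_0\le C$, uniformly in $r$.

Let $\psi=\beta((x-X_k)/r)$. After rescaling, $\psi x_j$ becomes $(X_k)_j\beta+r\,x_j\beta$, a combination of two fixed cutoffs with bounded coefficients. Theorem~\ref{thm:local}, applied on the shell with the parameter $\hbar_r$, gives
\begin{equation}\label{eq:shell}
\|[\psi x_j,\g]\|_q\le C\hbar^{-2/q}\,r^{1/q},\qquad\|[A_\psi,\g]\|_q\le C\hbar^{-2/q}\,r^{1/q-1/2}.
\end{equation}

For $r=r_N$ we have $2^{-1/2}<\hbar_r\le1$ and $|V^{(r)}|\le C/|x|$ on $B_4$. By Hardy's inequality, \eqref{eq:W} holds on $B_4$. Lemma~\ref{lem:P} then bounds the rescaled commutators by a constant in trace norm. Thus \eqref{eq:shell} also holds for $\psi=\zeta((x-X_k)/r_N)$.

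We now sum \eqref{eq:shell} over the terms of \eqref{eq:partition}. The first series is geometric and convergent for every finite $q$, and the second for $q<2$.
\end{proof}

\section{Interacting case: Hartree theory}

\begin{proof}[Proof of Theorem~\ref{thm:hartree}]
Write $\vr=\vr_{\g}$ and $V=U+K*\vr$. Since $V\ge U$, Lemma~\ref{lem:agmon} gives $\|\vr\|_{L^1}\le C$. It also shows that $\g$ has finite rank, with range in $H^1$, so that $\nabla\vr\in L^1$ for each $\hbar$. Let $\zeta$ be as in the previous section.

(i) As $V\ge-M$, the Feynman--Kac formula gives $|e^{-H}f|\le e^Me^{\hbar^2\Delta}|f|$. For $u\in\ran\ind_{H\le0}$ take $f=e^Hu$, which satisfies $\|f\|\le\|u\|$. We get $\|u\|_{L^\infty}\le C\hbar^{-3/2}\|u\|$, and therefore $\|\vr\|_{L^\infty}\le C$. Because $a<3$, it follows that $\|K*\vr\|_{L^\infty}\le C$. So $V$ satisfies \eqref{H1} with parameters independent of $\hbar$. Writing $\sD_0(V)$ for the quantity associated with $V$ on $\Omega$, Corollary~\ref{cor:reg} gives
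\begin{equation}\label{eq:boot}
\|\nabla\vr\|_{L^1}\le C_1\,\sD_0(V),
\end{equation}
with $C_1$ independent of $\hbar$.

For $\varepsilon\in(0,1)$ let $K_\varepsilon=K\zeta(\cdot/\varepsilon)=\varepsilon^{-a}(K\zeta)(\cdot/\varepsilon)$. The function $K\zeta$ is integrable, and its $L^1$ modulus of continuity is at most $C\min(1,t^s)$ for any $0<s<\min(1,3-a)$. By scaling,
\[
\eta(\varepsilon):=\|K_\varepsilon\|_{L^1}+\int_0^1\sup_{|y|\le t}\|K_\varepsilon(\cdot+y)-K_\varepsilon\|_{L^1}\frac{\mathrm dt}t\le C\varepsilon^{3-a}(1+|\ln\varepsilon|).
\]
The first and second derivatives of $K-K_\varepsilon$ are bounded, and $\nabla(K_\varepsilon*\vr)=K_\varepsilon*\nabla\vr$. Young's inequality therefore gives
\[
\sD_0(V)\le\sD_0(U)+C_\varepsilon\|\vr\|_{L^1}+\eta(\varepsilon)\|\nabla\vr\|_{L^1}<\infty.
\]
Fix $\varepsilon$ such that $C_1\eta(\varepsilon)\le1/2$. By \eqref{eq:boot}, the last term can be absorbed into the left-hand side. Hence $\sD_0(V)\le C$, and Theorem~\ref{thm:main} gives the result.

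(ii) We have $\Tr(H\g)\le0$ and $V\ge-U_-$. Together with the Lieb--Thirring kinetic energy inequality \cite{FLW}, which is the first inequality below, this gives
\[
c\,\|\vr\|_{L^{5/3}}^{5/3}\le h^3\Tr(|\p|^2\g)\le\int U_-\,\vr\le\|U_-\|_{L^{5/2}}\|\vr\|_{L^{5/3}}.
\]
Since $U_-\in L^{5/2}$, the density is bounded in $L^1\cap L^{5/3}$, and so in $L^{3/2}$, uniformly in $\hbar$.

For $a\le1$ we have $K\zeta\in L^{5/2}$ and $\nabla(K\zeta)\in L^1$. Moreover, the $L^1$ modulus of continuity of $\nabla(K\zeta)$ is at most $Ct^\sigma$, because $\sigma<1$. The remainder $K(1-\zeta)$ is bounded in $C^2$. By Young's inequality, $K*\vr$ satisfies the conditions imposed on $V_0$ in \eqref{H2}, uniformly in $\hbar$. It is also nonnegative. Hence $V$ satisfies \eqref{H2} with parameters independent of $\hbar$, and Theorem~\ref{thm:coulomb} applies.
\end{proof}

\end{document}
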